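\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title[The sharp incidence estimate for well spaced tubes]{The sharp incidence estimate for well spaced tubes in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, the largest number of $r$-rich balls for $N$ tubes obeying the spacing condition of Fu, Gan and Ren. The answer covers every $N$ and both sides of the threshold for $r$. It improves their estimate by a power for sparse families. It also replaces their $\de^{-\e}$ loss by one logarithm, which is necessary.
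\end{abstract}

\maketitle

\section{Introduction}

\subsection{Incidence estimate}
By the Szemer\'edi--Trotter theorem \cite{ST}, for $N$ lines in the plane and $r\ge2$ there are $O(N^2r^{-3}+Nr^{-1})$ points lying on at least $r$ of the lines. The analogue for $\de$-tubes and $\de$-balls fails unless the tubes are spread out. Guth, Solomon and Wang \cite{GSW} proved a version for well spaced tubes, and Fu, Gan and Ren \cite{FGR} extended it to a spacing condition with two parameters. We describe that condition in the coordinates of \cite[Section 3]{FGR}.

\begin{definition}[Spaced tubes]
The $\de$-tube with position $u\in[0,1]$ and direction $v\in[0,1]$ is
$\{(x,t): 0\le t\le 1,\ |x-u-vt|\le\de\}$.
Let $1\le W\le X\le\de^{-1}$. A family $\T$ of such tubes is \emph{$(W,X)$-spaced} if any two of them satisfy $|u-u'|\ge W^{-1}$ or $|v-v'|\ge X^{-1}$. Such a family has $O(WX)$ members.
\end{definition}

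\begin{definition}[$r$-rich balls]
$B_r(\T)$ is the set of $\de$-balls centered in $\de\Z^2$ that meet at least $r$ tubes of $\T$.
\end{definition}

With $N=|\T|$, the main theorem of \cite{FGR} reads
\begin{equation}\label{old}
|B_r(\T)|\lesssim_\e \de^{-\e}\Big(\frac{N\cdot WX}{r^3}+\frac{NX}{r^2}\Big)\qquad\text{for } r>\max(\de^{1-2\e}WX,1).
\end{equation}
To state our results, put
\[
L=\log\Big(2+\frac{\min(N,X)}{r}\Big),\qquad
\Phi_0=\frac{N^{3/2}(WX)^{1/2}}{r^3}+\frac{NXL}{r^2},\qquad
\Phi_1=\Phi_0+\frac{\de WXN^2}{r^3}.
\]

\begin{theorem}\label{upper}
There is an absolute constant $C_0$ such that every $(W,X)$-spaced family $\T$ of $N$ $\de$-tubes satisfies
\[
|B_r(\T)|\lesssim \Phi_0\qquad\text{for } r\ge\max(C_0\de WX,2).
\]
For every $r\ge2$ we have $|B_r(\T)|\lesssim\Phi_1$.
\end{theorem}

\begin{remark}
The first term gains the factor $(N/WX)^{1/2}$ over \eqref{old}, and $\e$ has disappeared from both the bound and the threshold. When $X=W$ we have $L\lesssim 1+W/r$. Since $B_r(\T)$ is then empty unless $r\lesssim W$, we get $|B_r(\T)|\lesssim NW^2r^{-3}$ for $r\ge\max(C_0\de W^2,2)$. This is \cite[Theorem 1.1]{GSW} with no loss at all.
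\end{remark}

One might hope to replace $N^{3/2}(WX)^{1/2}$ by $N^2$, or to remove $L$. Neither is possible. Together with the trivial bounds $N/(\de r)$ and $\de^{-2}$, Theorem \ref{upper} gives the true order of magnitude.

\begin{theorem}\label{sharp}
There is an absolute constant $c_0>0$ with the following property. Let $1\le W\le X\le\de^{-1}$, $N\le WX$ and $2\le r\le c_0\min(N,X)$. Taking the maximum over $(W,X)$-spaced families of at most $N$ $\de$-tubes,
\[
\max_{\T}|B_r(\T)|\sim
\begin{cases}
\min\big(\Phi_0,\ \frac{N}{\de r}\big), & r\ge C_0\de WX,\\[3pt]
\min\big(\Phi_1,\ \frac{N}{\de r},\ \de^{-2}\big), & r\le \frac12\de WX.
\end{cases}
\]
For $\frac12\de WX<r<C_0\de WX$, the first expression is a lower bound and the second is an upper bound, up to constants.
\end{theorem}

\begin{remark}
The two expressions can differ by a power of $\de$ at $r\sim\de WX$, so the maximum really jumps there. It also drops to zero at $r\sim\min(N,X)$. We locate these two jumps only up to constant factors in $r$.
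\end{remark}

The upper bounds follow from the next theorem, whose hypothesis is weaker and does not distinguish position from direction. For $p=(u_p,v_p)$ write $\pi_tp=u_p+tv_p$, and for a finite set $P$ let
\[
\Omega_r(P,\de)=\big\{(x,t)\in\R\times[-1,1]:\ \#\{p\in P:|x-\pi_tp|\le\de\}\ge r\big\}.
\]

\begin{theorem}\label{main}
Let $1\le W\le X$, $\de>0$ and $r\ge2$. Let $P\subset[0,1]^2$ be a set of $N$ points such that
\begin{equation}\label{H}
\#\{q\in P\setminus\{p\}:|p-q|\le\rho\}\le K(X\rho+WX\rho^2)\qquad(p\in P,\ \rho>0).
\end{equation}
Then $|\Omega_r(P,\de)|\lesssim_K\de^2\Phi_1$. If $r\ge C_K\de WX$, where $C_K$ depends only on $K$, then $|\Omega_r(P,\de)|\lesssim_K\de^2\Phi_0$.
\end{theorem}

\subsection{Earlier work and method}
Since \cite{FGR} appeared, Ren and Wang \cite{RW} have proved the Furstenberg set conjecture. From it, Demeter and Wang \cite{DW} and Wang and Wu \cite{WW} derived Szemer\'edi--Trotter type bounds for Katz--Tao families of tubes. These assume a product structure or a two-ends condition, and they lose $\de^{-\e}$. As far as we know, \eqref{old} has remained the best estimate under its own hypothesis. It is the one used in the recent papers \cite{B+,IY}.

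Our proof builds on the combination of frequency decomposition and partitioning in \cite{GSW,FGR}, but it uses no induction on scales. The gain for sparse families comes from Matou\v{s}ek's partition theorem \cite{Mat}, which adapts the cells to $P$. To avoid losses, we give each tube a width that varies along it. The resulting sums are estimated by the $L^2$ velocity averaging argument of Golse, Lions, Perthame and Sentis \cite{GLPS}. What is left over has small BMO norm, and we remove it by a good-$\lambda$ argument in the style of Fefferman and Stein \cite{FS}.

\medskip
Section \ref{egsec} contains the examples. Section \ref{dualsec} deduces the upper bounds from Theorem \ref{main}, and extends them to tubes in all directions and to the dual problem. Section \ref{proofsec} proves Theorem \ref{main}.

\medskip
\noindent{\bf Notation.} From now on $A=WX$. The constants in $\lesssim$, $\gtrsim$ and $\sim$ are absolute, except that they may depend on $K$ when \eqref{H} is assumed. We write $|\cdot|$ for cardinality or Lebesgue measure.

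\section{Sharp examples}\label{egsec}
Here we prove the lower bounds in Theorem \ref{sharp}. We identify a family of tubes with its set $P$ of parameters $(u,v)$, and write $\Omega^+$ for the part of $\Omega_r(P,\de)$ where $t\ge0$. Every point of $\Omega^+$ lies in an $r$-rich ball, so $|B_r(\T)|\gtrsim\de^{-2}|\Omega^+|$. Put
\[
\I=\frac{N^{3/2}A^{1/2}}{r^3},\qquad \II=\frac{NXL}{r^2},\qquad \III=\frac{\de AN^2}{r^3}.
\]
We treat the three terms separately. If $Z$ is a sum of independent random variables with values in $[0,3]$, then $\mathbb EZ^2\le(\mathbb EZ)^2+3\mathbb EZ$. So the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\mathbb EZ\ge2r\quad\Longrightarrow\quad\mathbb P(Z\ge r)\ge1/7.
\end{equation}

\medskip
\textit{Case 1: the terms $\de^{-2}$ and $\III$, for $r\le\de A/2$.}

In this range $W\ge\de A\ge4$. Let $n_2=\lceil r/(\de W)\rceil$, so that $n_2\le 2r/(\de W)\le X$. Suppose first that $N\ge4n_2$, and put
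\[
n_1=\lfloor\min(W,N/n_2)\rfloor\ge4,\qquad a=\frac{n_1}W\sim\min\Big(1,\frac{\de N}r\Big),\qquad b=\max\Big(a,\frac{n_2}X\Big).
\]
Take the tubes with parameters $\big((i+\omega_j)/W,\ jb/n_2\big)$ for $0\le i<n_1$ and $0\le j<n_2$, where the $\omega_j$ are independent and uniform in $[0,1)$. They are $(W,X)$-spaced, and there are at most $N$ of them.

Fix $x\in[a/2,3a/4]$ and $t\in[0,a/(4b)]$. A tube with the $j$-th direction contains $(x,t)$ exactly when its position lies in a certain interval of length $2\de$. This interval lies in $[0,a]$, because $\de\le a/4$. So each $j$ contributes at most $3$ tubes through $(x,t)$, and $2\de W$ on average. By \eqref{PZ}, some choice of the $\omega_j$ has
\begin{equation}\label{eg1}
|\Omega^+|\gtrsim a^2/b\sim\min(a,\ a^2\de A/r).
\end{equation}

If $r\le\de N/2$, then $N/n_2\ge W\ge 4$ and $a\sim1$. Thus $|B_r(\T)|\gtrsim\de^{-2}$, which is all that Theorem \ref{sharp} requires. \emph{For the rest of this section we assume $\de N\le2r$.} Then $a\sim\de N/r$, and \eqref{eg1} gives $|B_r(\T)|\gtrsim\min(\III,N/(\de r))$. If instead $N<4n_2$, then $\III\lesssim\II$ and we use Case 2.

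\medskip
\textit{Case 2: the term $\II$.}

We start from the Besicovitch construction in the form used by Keich \cite{Kei}. Let $n\ge1$. For $0\le j<2^n$ write $j2^{-n}=\sum_{i=1}^n\e_i2^{-i}$ with $\e_i\in\{0,1\}$, and define
\[
l_j(t)=\sum_{i=1}^n\e_i2^{-i}\Big(t-\frac in\Big),\qquad
g(x,t)=\#\{j:|x-l_j(t)|\le2^{-n}\}\quad\text{on }\R\times[0,\tfrac12].
\]
With $k=\lfloor nt\rfloor$, the terms $i>k$ contribute at most $2^{1-k}/n$ in absolute value. So $g(\cdot,t)$ is supported in a set of measure $\lesssim 2^k(2^{-k}/n+2^{-n})\lesssim1/n$. Also $\int g=1$. Tubes $j\ne j'$ overlap in area $\lesssim2^{-n}/|j-j'|$, which gives C\'ordoba's bound $\int g^2\lesssim n$. For a small constant $c_1$, the set $E=\{g\ge c_1n\}$ therefore carries at least half of $\int g$. By Cauchy--Schwarz, $|E|\gtrsim1/n$.

Next we replace each tube by thinner ones. Let $M$ be the largest power of $2$ with $M\le\min(N,X)$. Put $C'=\max(8,6/c_1)$ and
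\[
n=\Big\lfloor\min\Big(\log_2\frac{M}{C'r},\ \frac r{\de M}\Big)\Big\rfloor,\qquad \de_0=\frac{C'r}{nM}.
\]
If $c_0$ is small, then $n\ge1$, $n\sim\min(L,r/(\de M))$ and $\de_0\le2^{-n}$. For $0\le i<M$ let $j=\lfloor i2^n/M\rfloor$. Take the $\de_0$-tube with direction $i/M$ and position $l_j(0)+\omega_i$, where the $\omega_i$ are independent and uniform in $[-3\cdot2^{-n},3\cdot2^{-n}]$. These positions lie in $[-\frac52,\frac32]$.

If $|x-l_j(t)|\le2^{-n}$, this tube contains $(x,t)$ with probability $2^n\de_0/3$. So on average a point of $E$ lies in at least $c_1nM\de_0/3\ge2r$ tubes. By \eqref{PZ}, we can fix the $\omega_i$ so that the points lying in at least $r$ tubes, with $0\le t\le\frac12$, have measure $\gtrsim1/n$.

Now put $a=\de/\de_0\le1/8$ and $b=\max(a,M/X)$, and apply the map $(x,t)\mapsto(a(x+\frac52),at/b)$. After extending the tubes to height $1$, we have $M$ $\de$-tubes with positions in $[0,\frac12]$ and $X^{-1}$-separated directions $bi/M$. Their set $\Omega^+$, which we call $\Omega_0$, satisfies
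\[
|\Omega_0|\gtrsim\frac{a^2}{bn}\sim\min\Big(\frac{\de M}r,\frac{\de^2MXn}{r^2}\Big)\sim\min\Big(\frac{\de M}r,\frac{\de^2MXL}{r^2}\Big).
\]
The last step uses $M\le X$.

Finally let $k=\max(1,\lfloor N/(8M)\rfloor)\sim N/M$, and note that $k=1$ or $k\le W/4$. Translate the family in $x$ by $z_0,\dots,z_{k-1}$, where the $z_i$ are independent and $z_i$ is uniform in $[\frac{i}{2k},\frac i{2k}+\frac1{4k}]$. The union of the translates is $(W,X)$-spaced and has at most $N$ tubes.

Each horizontal slice of $\Omega_0$ has measure at most $2\de M/r$. So the probabilities $\theta_i$ that a given point lies in $\Omega_0+(z_i,0)$ satisfy $\sum\theta_i\le8k\de M/r\le16$. The point lies in some translate with probability at least $1-e^{-\sum\theta_i}\gtrsim\sum\theta_i$. Hence some choice of the $z_i$ has $|\Omega^+|\gtrsim k|\Omega_0|\gtrsim\de^2\min(\II,N/(\de r))$.

\medskip
\textit{Case 3: the term $\I$.}

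We localize the lattice example of \cite[Section 2.1]{FGR}. Let $\beta=(N/A)^{1/2}\le1$. If $\beta W\lesssim r$, then $\I\lesssim\II$ and Case 2 applies. If $r\le\de\beta A/2$, then $\I\le\III$ and Case 1 applies. So we assume that $\beta W/r$ exceeds a large constant and that $r>\de\beta A/2$.

Let $n_1=\lfloor\beta W\rfloor$ and $n_2=\lfloor\beta X\rfloor$, and take
\[
P=\{(i/W,j/X):0\le i<n_1,\ 0\le j<n_2\}.
\]
There are $\gtrsim N/r^2$ coprime pairs $(h,k)$ with $\frac{n_2}{8r}\le h\le\frac{n_2}{4r}$ and $1\le k\le\frac{n_1}{16r}$. At the height $t=Xk/(Wh)\in(0,1]$ we have $\pi_t(i/W,j/X)=(ih+jk)/(Wh)$. This takes at most $n_1h+n_2k\le n_1n_2/(2r)$ values, each at most $n_2/h+1\lesssim r$ times. So $\gtrsim N/r$ values are taken at least $r$ times.

These values are separated by $\gtrsim r/(\beta A)\gtrsim\de$. The heights are separated from each other and from $0$ by $\gtrsim r^2/(\beta^2A)\gtrsim\de/\beta$. All directions lie in $[0,\beta]$. So for small $c$, the rectangles of width $c\de$ and height $c\de/\beta$ just below these points are disjoint and lie in $\Omega^+$. Therefore $|\Omega^+|\gtrsim\de^2N^2/(\beta r^3)=\de^2\,\I$. \qed

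\section{Tube-ball duality}\label{dualsec}

\subsection{Relations between the theorems}
Let $P$ be the parameter set of a $(W,X)$-spaced family $\T$. A square of side $2\rho$ contains at most $(2\rho W+1)(2\rho X+1)$ points of $P$, so \eqref{H} holds with $K=4$.

Suppose the ball centered at $(x_0,t_0)$ is $r$-rich. Then every $(x,t)$ with $|x-x_0|\le\de$, $|t-t_0|\le2\de$ and $0\le t\le1$ lies in $\Omega_r(P,6\de)$. These sets have measure $\gtrsim\de^2$ and bounded overlap, so $|B_r(\T)|\lesssim\de^{-2}|\Omega_r(P,6\de)|$. Thus Theorem \ref{main} implies Theorem \ref{upper}.

Each tube meets $O(\de^{-1})$ balls, and all the tubes lie in a bounded region. Hence $|B_r(\T)|\lesssim\min(N/(\de r),\de^{-2})$. Together with Theorem \ref{upper} and Section \ref{egsec}, this gives Theorem \ref{sharp}.

\subsection{Other versions}
The bounds of Theorem \ref{upper} hold for tubes in $[0,1]^2$ with arbitrary directions, provided their core lines satisfy \eqref{H} in the usual metric on lines. This includes the spacing conditions of Theorems 1 and 2 of \cite{FGR}; see \cite[Section 3.3]{FGR}. Indeed, cover the directions by $O(1)$ arcs of length $2\pi/3$ so that any two directions share an arc. An $r$-rich ball is $\max(2,cr)$-rich for the tubes of some arc. For each arc, an affine map of bounded distortion brings us to the coordinates of Theorem \ref{main}.

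We may also read $(x,t)$ as the line $\{(u,v):u+tv=x\}$. Then Theorem \ref{main} gives the same bounds for the number of $r$-rich tubes determined by $\de$-balls whose centers satisfy \eqref{H}. Lines of the remaining slopes are handled by exchanging $u$ and $v$. In Theorem 3 of \cite{FGR} there is at most one ball in each cell of a $W^{-1}\times X^{-1}$ grid. Splitting the cells into four parity classes gives four sets that satisfy \eqref{H}, so our bounds hold in that setting for $r\ge5$.

\section{Proof of Theorem \ref{main}}\label{proofsec}
Fix a smooth even function $0\le\phi\le1$, supported in $[-2,2]$, with $\int\phi=1$ and $\phi\ge\frac14$ on $[-1,1]$. Put
\[
\phi_\rho(x)=\rho^{-1}\phi(x/\rho),\qquad f_\rho(x,t)=\sum_{p\in P}\phi_\rho(x-\pi_tp).
\]
Then $f_\de\ge r/(4\de)$ on $\Omega_r:=\Omega_r(P,\de)$. We also write $\Lambda=\log(2+\min(N,X/W))$.

\subsection{Three lemmas}
For every $z=(u,v)\neq0$ there is $t_z\in[-2,2]$ such that
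\begin{equation}\label{trans}
|\pi_tz|\gtrsim|z|\,|t-t_z|\qquad(|t|\le2).
\end{equation}
If $|u|\ge4|v|$, any $t_z$ works. Otherwise take the point of $[-2,2]$ nearest to $-u/v$.

\begin{lemma}\label{count}
Assume \eqref{H}.

{\rm(a)} Distinct points of $P$ are at distance $\gtrsim X^{-1}$, and $N\lesssim A$. For $|t|\le1$ and any interval $J$, we have $\#\{p:\pi_tp\in J\}\lesssim X+A|J|$.

{\rm(b)} For $\de\le\ell\le\infty$, let $\nu_\ell(t)$ be the number of ordered pairs $p\ne q$ with $|v_p-v_q|\le3\ell$ and $|\pi_t(p-q)|\le4\de$. Then
\[
\int_{-2}^2\nu_\ell(t)\,dt\lesssim\de N\Big(X\Lambda+\min\big(A\ell,(NA)^{1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
(a) The first two claims follow from \eqref{H}, since $X\le A\le X^2$. The set $\pi_t^{-1}(J)\cap[0,1]^2$ is covered by $\lesssim W(1+W|J|)$ discs of radius $W^{-1}$. Each disc contains $\lesssim X/W$ points.

(b) A pair that is counted has $|p-q|\lesssim\ell$. By \eqref{trans}, it is counted for a set of $t$ of measure $\lesssim\de/|p-q|$. If $q$ is the $i$-th nearest neighbor of $p$, then \eqref{H} gives $|p-q|^{-1}\lesssim\max(X/i,(A/i)^{1/2})$. The first entry is the larger one only when $i<X/W$. So the sum of $|p-q|^{-1}$ over the $k$ nearest neighbors is $\lesssim X\Lambda+(Ak)^{1/2}$. We need this for $k\le N$ with $k\lesssim X\ell+A\ell^2\lesssim X/W+A\ell^2$, and the claim follows.
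\end{proof}

The second lemma is the planar case of Matou\v{s}ek's simplicial partition theorem \cite{Mat}. It splits $P$ into groups contained in simplices so that each line crosses few of the simplices. We need only the following consequence.

\begin{lemma}[Matou\v{s}ek]\label{part}
Let $s$ be an integer with $2\le s<N$. Any set of $N$ points in $\R^2$ can be partitioned into groups, each of size at least $s$ and less than $2s$, so that for every line only $O((N/s)^{1/2})$ groups have points strictly on both sides of it.
\end{lemma}

We say that a strip \emph{cuts} a group if it contains some but not all of its points. Applying the lemma to small translates of its two boundary lines, we see that a strip cuts $O((N/s)^{1/2})$ groups.

The third lemma is an orthogonality estimate for tubes of varying width.

\begin{lemma}\label{orth}
Let $\ell>0$ and $P_j=\{p\in P:j\ell\le v_p<(j+1)\ell\}$. For each $p$ let $\sigma_p\le\tau_p$ be positive $\ell$-Lipschitz functions on $\R$ such that $Y_p=\{t:\sigma_p(t)<\tau_p(t)\}$ is bounded. Let
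\[
G(x,t)=\sum_{p\in P}\big(\phi_{\sigma_p(t)}-\phi_{\tau_p(t)}\big)(x-\pi_tp).
\]
Then
\[
\|G\|_{L^2(\R^2)}^2\lesssim\sum_j\iint\Big(\sum_{p\in P_j}1_{Y_p}(t)\,\phi_{\sigma_p(t)}(x-\pi_tp)\Big)^2dx\,dt.
\]
\end{lemma}

\begin{proof}
Let $G_j$ be the part of $G$ coming from $P_j$. It is Lipschitz and compactly supported. We have $\partial_\rho\phi_\rho(\xi)=-\partial_\xi[(\xi/\rho)\phi_\rho(\xi)]$. So with $\xi=x-\pi_tp$, and with $\sigma$ equal to $\sigma_p$ or $\tau_p$, we have almost everywhere
\[
(\partial_t+j\ell\,\partial_x)\,\phi_{\sigma(t)}(\xi)=\partial_x\Big[\Big(j\ell-v_p-\sigma'(t)\frac{\xi}{\sigma(t)}\Big)\phi_{\sigma(t)}(\xi)\Big].
\]
For $p\in P_j$ the bracket is at most $3\ell\phi_{\sigma(t)}(\xi)$ in absolute value. Almost everywhere outside $Y_p$, the brackets for $\sigma_p$ and $\tau_p$ agree. Hence $(\partial_t+j\ell\partial_x)G_j=\ell\,\partial_xH_j$, where
\begin{equation}\label{GH}
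|G_j|+|H_j|\lesssim\sum_{p\in P_j}1_{Y_p}(t)\big(\phi_{\sigma_p(t)}+\phi_{\tau_p(t)}\big)(x-\pi_tp).
\end{equation}
Let $(\zeta,\omega)$ be the Fourier variables for $(x,t)$. Then $(j+\frac{\omega}{\ell\zeta})\widehat G_j=\widehat H_j$. By Cauchy--Schwarz,
\[
|\widehat G|^2\le\Big(\sum_j\frac1{1+(j+\frac\omega{\ell\zeta})^2}\Big)\sum_j\big(|\widehat G_j|^2+|\widehat H_j|^2\big).
\]
The first factor is $O(1)$, so $\|G\|_2^2\lesssim\sum_j(\|G_j\|_2^2+\|H_j\|_2^2)$.

It remains to remove $\phi_{\tau_p}$ from \eqref{GH}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R$. For $\sigma\le\tau$, $x_0\in\R$ and $h\ge0$,
\[
\int\phi_\tau(x-x_0)h(x)\,dx\lesssim\inf_{|x-x_0|\le2\sigma}\mathcal Mh(x)\le\int\phi_\sigma(x-x_0)\mathcal Mh(x)\,dx.
\]
Now fix $t$ and use duality and the $L^2$ bound for $\mathcal M$. The sum with $\phi_{\tau_p}$ has $L^2(dx)$ norm at most a constant times that of the sum with $\phi_{\sigma_p}$.
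\end{proof}

\subsection{A decomposition at small scales}
The next proposition is the main step.

\begin{prop}\label{decomp}
Assume \eqref{H}. Let $\rho_1\ge\de$, let $s$ be an integer with $30\rho_1/\de\le s<N$, and put $m=(N/s)^{1/2}$. Then $f_\de-f_{\rho_1}=G+S$, where
\[
\sup_{|t|\le1}\|S(\cdot,t)\|_{\mathrm{BMO}(\R)}\lesssim\frac m\de,\qquad
\|G\|_2^2\lesssim\frac{N^{3/2}A^{1/2}}m+NX\Lambda+NA\rho_1.
\]
\end{prop}

\begin{proof}
Partition $P$ by Lemma \ref{part}, so that a strip cuts $O(m)$ groups. Let $|t|\le1$. Call a scale $\rho\in[\de,\rho_1]$ \emph{crowded for $(p,t)$} if at least $20\rho/\de$ points $q\neq p$ in the group of $p$ satisfy $|\pi_t(p-q)|\le\rho$. Put $\ell=\rho_1+(N/A)^{1/2}/m$, and for $t\in\R$ define
\[
\tau_p(t)=\sup\Big(\{\de\}\cup\big\{\rho-\ell|t-t'|:\ |t'|\le1,\ \rho\text{ is crowded for }(p,t')\big\}\Big).
\]
This function is $\ell$-Lipschitz, takes values in $[\de,\rho_1]$, and equals $\de$ for $|t|\ge2$. Set
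\[
G=\sum_p\big(\phi_\de-\phi_{\tau_p(t)}\big)(x-\pi_tp),\qquad
S=\sum_p\big(\phi_{\tau_p(t)}-\phi_{\rho_1}\big)(x-\pi_tp).
\]

\medskip
\textit{Estimate of $S$.}
Fix $|t|\le1$. Only the points of $P'=\{p:\tau_p(t)<\rho_1\}$ contribute to $S$. We claim that for every interval $J$,
\begin{equation}\label{carl}
\#\{p\in P':\ \pi_tp\in J,\ \tau_p(t)<|J|\}\lesssim m|J|/\de.
\end{equation}
If $|J|\le\de$, the set is empty. Suppose $\de<|J|\le\rho_1$ and $p$ belongs to the set. Then $|J|$ is not crowded for $(p,t)$. So the group of $p$ has at most $21|J|/\de<s$ points in the strip $\pi_t^{-1}(J)$, and the strip cuts it. There are $O(m)$ such groups, which gives \eqref{carl}. If $|J|>\rho_1$, cover $J$ by intervals of length $\rho_1$.

Inequality \eqref{carl} is a Carleson condition, and the BMO bound follows by the classical argument, which we include. By \eqref{carl}, $\sum_{P'}\phi_{\rho_1}(x-\pi_tp)\lesssim m/\de$. Now consider $\sum_{P'}\phi_{\tau_p(t)}(x-\pi_tp)$ on an interval $J$. By \eqref{carl} for $5J$, the terms with $\tau_p(t)<|J|$ have total integral $\lesssim m|J|/\de$ over $J$. For $i\ge0$, there are $\lesssim m2^i|J|/\de$ terms with $2^i|J|\le\tau_p(t)<2^{i+1}|J|$ that do not vanish on $J$. Each of them varies by $\lesssim4^{-i}/|J|$ on $J$. Summing in $i$, the mean oscillation on $J$ is $O(m/\de)$.

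\medskip
\textit{Estimate of $G$.}
Let $Y_p=\{t:\tau_p(t)>\de\}\subset[-2,2]$. Lemma \ref{orth} with $\sigma_p=\de$ gives
\begin{equation}\label{G1}
\|G\|_2^2\lesssim\de^{-1}\Big(\sum_p|Y_p|+\int_{-2}^2\nu_\ell(t)\,dt\Big).
\end{equation}
If $t\in Y_p$, there is a scale $\rho$, crowded for some $(p,t')$, with $|t-t'|\le\rho/\ell$. Consider the points $q$ that make it crowded. There are two possibilities.

(i) At least $10\rho/\de$ of them have $|v_p-v_q|>\ell$. For such $q$, the solution $t_{pq}$ of $\pi_{t_{pq}}(p-q)=0$ is within $\rho/\ell$ of $t'$. So $[t-2\rho/\ell,t+2\rho/\ell]$ contains at least $10\rho/\de$ of the numbers $t_{pq}$, counted with multiplicity. For fixed $p$ there are fewer than $2s$ of these numbers in all. By the weak $(1,1)$ maximal inequality, (i) occurs for a set of $t$ of measure $\lesssim s\de/\ell$.

(ii) At least $10\rho/\de$ of them have $|v_p-v_q|\le\ell$. We show that for fixed $t$, this occurs for $\lesssim\nu_\ell(t)$ points $p$. Fix $j$ and let $P_j^*=P_{j-1}\cup P_j\cup P_{j+1}$. Call $q\in P_j^*$ \emph{paired} if $|\pi_t(q-q')|\le\de$ for some other $q'\in P_j^*$.

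If $p\in P_j$ satisfies (ii), then $\pi_t$ maps at least $10\rho/\de$ points of $P_j^*$ into $J_p=[\pi_tp-2\rho,\pi_tp+2\rho]$. It maps at most $5\rho/\de$ unpaired points there. So at least half of the points of $P_j^*$ mapped into $J_p$ are paired. Choose a subfamily of the intervals $J_p$ with the same union and with overlap at most $2$. We find that the number of $p\in P_j$ satisfying (ii) is at most four times the number of paired points of $P_j^*$. Summing in $j$ gives at most $12\nu_\ell(t)$.

Thus $\sum_p|Y_p|\lesssim Ns\de/\ell+\int_{-2}^2\nu_\ell$. By \eqref{G1} and Lemma \ref{count}(b),
\[
\|G\|_2^2\lesssim\frac{N^2}{m^2\ell}+NX\Lambda+NA\ell.
\]
Our choice of $\ell$ gives the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $\Omega_r\ne\emptyset$, so $r\le N$. By Lemma \ref{count}(b),
\[
|\Omega_r|\le2\de\int_{-1}^1\nu_\infty(t)\,dt\lesssim\de^2\big(N^{3/2}A^{1/2}+NX\Lambda\big).
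\]
This proves the theorem for bounded $r$. So we may assume that $r$ exceeds a large constant, which is chosen last.

Put $\lambda=r/(16\de)$. For large constants $C_K$ and $C_1$, define
\[
\rho_3=\begin{cases}C_1\de\min(N,X)/r, & r\ge C_K\de A,\\ C_1\de N/r, & r<C_K\de A.\end{cases}
\]
Lemma \ref{count}(a) gives $r\lesssim X+\de A$, so $r\lesssim X$ in the first case. Thus $\rho_3\ge\de$ in both cases. The same lemma gives $f_\rho\lesssim\min(N,X+A\rho)/\rho$ for $|t|\le1$. So in both cases $f_{\rho_3}<\lambda$ for $|t|\le1$. We will prove
\begin{equation}\label{goal}
|\Omega_r|\lesssim\lambda^{-2}\Gamma,\qquad \Gamma:=\frac{N^{3/2}A^{1/2}}r+NX\log\frac{2\rho_3}\de+NA\rho_3.
\end{equation}
This implies the theorem. In the first case $\log(2\rho_3/\de)\lesssim L$ and $A\rho_3\lesssim X$, so $\Gamma\lesssim r^2\Phi_0$. In the second case $\log(2\rho_3/\de)\lesssim L+N/X$ and $N\lesssim\de AN/r\sim A\rho_3$, so $\Gamma\lesssim r^2\Phi_1$.

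By Lemma \ref{count}(a) and \eqref{trans}, we can fix $d\sim X^{-1}$ such that distinct $p,q\in P$ satisfy
\begin{equation}\label{sep}
|p-q|>8d,\qquad |\pi_t(p-q)|\ge4d\,|t-t_{p-q}|\quad(|t|\le2).
\end{equation}
Let $C_2$ be a large constant, to be fixed in Section \ref{middle}. Define scales $\rho_0\le\rho_1\le\rho_2\le\rho_3$ by
\[
\rho_0=\de,\qquad\rho_1=\min\Big(\rho_3,\max\Big(\de,\frac{C_2\de N^{1/2}}r\Big)\Big),\qquad\rho_2=\min\big(\rho_3,\max(\rho_1,d)\big).
\]
Let $F_i=f_{\rho_{i-1}}-f_{\rho_i}$ for $i=1,2,3$. On $\Omega_r$ we have $f_\de\ge4\lambda$, so some $F_i$ exceeds $\lambda$. It therefore suffices to show that
\begin{equation}\label{each}
|\{(x,t):|t|\le1,\ F_i>\lambda\}|\lesssim\lambda^{-2}\Gamma
\end{equation}
for each $i$ with $\rho_{i-1}<\rho_i$.

\subsubsection{Estimate of $F_1$}
Since $\rho_1>\de$, we have $r\le C_2N^{1/2}$ and $\rho_1/\de\le C_2^2N/r^2$. As $N\lesssim A$, it follows that $\min(N,X/W)\lesssim(\min(N,X)/r)^2$. Hence $\Lambda\lesssim\log(2\rho_3/\de)$.

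Let $F^*(x,t)$ be the supremum of the averages of $F_1(\cdot,t)$ over the dyadic intervals containing $x$, taken without absolute values. For $y>0$ put
\begin{gather*}
U(y)=|\{(x,t):|t|\le1,\ F^*>y\}|,\\
\Theta(y)=y^{-2}\Big(\frac{N^{3/2}A^{1/2}}{\de y}+NX\Lambda+NA\rho_1\Big).
\end{gather*}
Since $F_1\le F^*$, it is enough to prove $U(\lambda)\lesssim\Theta(\lambda)$. Let $\eta\le1/(6C_2)$ be a small constant and put $y_0=2/(\eta\de)$. As $r$ is large, $y_0\le\lambda$.

We first treat the level $y_0$. We have $F_1\le f_\de\le y_0/2+h$, where $h=f_\de1_{\{f_\de>y_0/2\}}$. The diagonal terms of $f_\de^2$ sum to at most $f_\de/\de$, and $y_0/2\ge2/\de$. So $h^2\le2\sum_{p\ne q}\phi_\de(x-\pi_tp)\phi_\de(x-\pi_tq)$. The maximal theorem and Lemma \ref{count}(b) give
\begin{equation}\label{base}
U(y_0)\lesssim y_0^{-2}\de^{-1}\int_{-1}^1\nu_\infty(t)\,dt\lesssim\Theta(y_0).
\end{equation}

Now let $y_0\le y\le\lambda$ and $s=\lceil N/(\eta\de y)^2\rceil$. We have $N/(\eta\de y)^2\ge36C_2^2N/r^2\ge30\rho_1/\de$ and $s\le N/2$. So Proposition \ref{decomp} gives $F_1=G+S$, with $\eta\de y/2\le m\le\eta\de y$.

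Fix $|t|\le 1$, and consider the maximal dyadic intervals on which $F_1$ has average greater than $y$. Let $Q$ run over the maximal intervals among their parents. These are disjoint, their total length is at most $2|\{F^*(\cdot,t)>y\}|$, and $F_1$ has average at most $y$ on each.

A dyadic interval on which $F_1$ has average greater than $2y$ lies in some $Q$. On it, either $|G-G_Q|$ or $|S-S_Q|$ has average greater than $y/2$, where the subscript denotes the mean over $Q$. Apply the $L^2$ maximal inequality to the first function and the weak $(1,1)$ inequality to the second. This gives
\[
|\{x\in Q:F^*(x,t)>2y\}|\lesssim y^{-2}\int_QG^2\,dx+\frac m{\de y}|Q|.
\]
Sum over $Q$ and integrate in $t$. If $\eta$ is small enough, we obtain
\[
U(2y)\le C\,\Theta(2y)+\tfrac1{16}U(y).
\]
Since $\Theta(y)\le8\Theta(2y)$, the ratio $R=U/\Theta$ satisfies $R(2y)\le C+R(y)/2$. By \eqref{base}, $R(2^iy_0)\lesssim1$ whenever $2^iy_0\le\lambda$. Taking the largest such $i$ gives $U(\lambda)\lesssim\Theta(\lambda)$.

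\subsubsection{Estimate of $F_2$}\label{middle}
Since $\rho_1<\rho_2$, we have $\rho_1\ge C_2\de N^{1/2}/r$ and $\rho_2\le d$. Apply Lemma \ref{part} with $s=2$. For each $p$ choose another point $p'$ in its group, and put $t_p=t_{p-p'}$. Define
\begin{gather*}
\sigma_p(t)=\min\big(\rho_2,\max(\rho_1,d|t-t_p|)\big),\\
G=\sum_p\big(\phi_{\sigma_p(t)}-\phi_{\rho_2}\big)(x-\pi_tp).
\end{gather*}
Then
\[
F_2-G\le\sum_{p:\ \sigma_p(t)>\rho_1}\phi_{\rho_1}(x-\pi_tp).
\]
Let $|t|\le1$. If $p$ contributes to this sum, then $|\pi_t(p-p')|>4\rho_1$ by \eqref{sep}. So the strip $\pi_t^{-1}([x-2\rho_1,x+2\rho_1])$ cuts the group of $p$. There are $O(N^{1/2})$ such points $p$. Hence $F_2-G\le CN^{1/2}/\rho_1\le\lambda/2$, provided $C_2$ is large.

We apply Lemma \ref{orth} to $G$, with $\ell=d$ and $\tau_p=\rho_2$. Here $Y_p=\{t:|t-t_p|<\rho_2/d\}\subset[-3,3]$. For $|t|\le3$, distinct points $p,q$ of the same $P_j$ satisfy $|\pi_t(p-q)|\ge|p-q|-4d>4d$. So their bumps have disjoint supports, and
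\[
\|G\|_2^2\lesssim\sum_p\int_{Y_p}\frac{dt}{\sigma_p(t)}\lesssim NX\log\frac{2\rho_2}{\rho_1}\le\Gamma.
\]
Chebyshev's inequality gives \eqref{each} for $i=2$.

\subsubsection{Estimate of $F_3$}
Since $\rho_2<\rho_3$, we have $\rho_2\ge d\gtrsim X^{-1}$. In this range a direct $L^2$ estimate suffices. Let $\psi=\phi_{\rho_2}-\phi_{\rho_3}$ and $\Psi=\psi*\psi$. Then $\Psi$ is even and supported in $[-4\rho_3,4\rho_3]$, with $\int\Psi=0$, $\|\Psi\|_1\le4$ and $|\Psi(\xi)|\lesssim(\rho_2+|\xi|)^{-1}$. Fix a smooth $w\ge1_{[-1,1]}$ supported in $[-2,2]$. Then
\[
\iint F_3^2\,w(t)\,dx\,dt=\sum_{p,q}\kappa(p-q),\qquad\kappa(z):=\int w(t)\Psi(\pi_tz)\,dt.
\]
We claim that
\begin{equation}\label{kernel}
|\kappa(z)|\lesssim\min\big(\rho_2^{-1},\ |z|^{-1},\ \rho_3^2|z|^{-3}\big).
\end{equation}
The first bound is clear. Let $z=(u,v)\neq0$. If $|u|\ge4|v|$, then $|\pi_tz|\gtrsim|z|$ on the support of $w$. So $|\kappa(z)|\lesssim|z|^{-1}$, and $\kappa(z)=0$ unless $|z|\lesssim\rho_3$. Otherwise $|v|\sim|z|$ and
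\[
\kappa(z)=|v|^{-1}\int w\Big(\frac{\xi-u}v\Big)\Psi(\xi)\,d\xi.
\]
This gives the second bound. The third follows from Taylor's formula for $w$, because $\int\Psi=\int\xi\Psi=0$.

Now sum \eqref{kernel} over $q$, using \eqref{H} on dyadic annuli about $p$:
\[
\sum_q|\kappa(p-q)|\lesssim\rho_2^{-1}+\sum_{\rho=2^i\rho_2,\ i\ge0}(X+A\rho)\min\Big(1,\frac{\rho_3^2}{\rho^2}\Big)\lesssim X\log\frac{2\rho_3}{\rho_2}+A\rho_3.
\]
Thus $\iint F_3^2w\lesssim\Gamma$, and Chebyshev's inequality gives \eqref{each} for $i=3$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
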